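\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ddc}{\mathrm{dd}^c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Two properties of plurisubharmonic functions]{Short proofs of two properties of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ancona--Kaufmann integrability theorem for Monge--Amp\`ere measures with $\alpha$-H\"older potential. It uses one envelope and one application of the comparison principle, and it yields the optimal condition $\nu<\alpha$ on the Lelong number in every dimension. We also give a short proof of their Lipschitz estimate for separately subharmonic functions.
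\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\varphi$ be a plurisubharmonic (p.s.h.) function on an open set $\Omega\subset\C^n$. The strength of its singularity at a point $x$ is measured by the \emph{Lelong number}
$$\nu(\varphi;x)=\liminf_{z\to x,\ z\neq x}\frac{\varphi(z)}{\log|z-x|}.$$
Skoda \cite{Sko72} showed that $e^{-\varphi}$ is Lebesgue integrable near $x$ as soon as $\nu(\varphi;x)<2$.

Now replace the Lebesgue measure by $(\ddc u)^n$, where $u$ is p.s.h.\ and $\alpha$-H\"older continuous. Dinh, Nguyen and Sibony \cite{DNS10} proved that a small power of $e^{-\varphi}$ remains locally integrable. Ancona and Kaufmann \cite[Theorem 1.1]{AK14} (see also \cite{Kau17}) obtained the integrability of $e^{-\varphi}$ itself near $x$ under the condition
\begin{equation}\label{eq:old}
\nu(\varphi;x)<\frac{2\alpha}{\alpha+n(2-\alpha)}.
\end{equation}
Our main purpose is to give a simple proof of their theorem. The denominator in \eqref{eq:old} equals $2+(n-1)(2-\alpha)\geq2$, so the theorem is contained in the following one.

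\begin{theorem}\label{thm:int}
Let $u$ and $\varphi$ be p.s.h.\ functions on a domain $\Omega\subset\C^n$, with $u$ H\"older continuous of exponent $\alpha\in(0,1]$. Then every point $x\in\Omega$ with $\nu(\varphi;x)<\alpha$ has a neighborhood $K$ such that
$$\int_K e^{-\varphi}\,(\ddc u)^n<\infty.$$
\end{theorem}

An example in \cite{AK14} points to the threshold $\alpha$ and shows that it cannot be raised (Remark \ref{rmk:sharp}). For $n\geq2$ its sufficiency appears to be new.

The proof in \cite{AK14} follows the method of \cite{DNS10}. To bound the mass of $\{\varphi<-t\}$, one smooths $u$ at a scale depending on $t$ and replaces the $n$ factors $\ddc u$ one at a time, integrating by parts twice for each. The resulting terms are controlled by the theorems of Skoda and of Dinh--Nguyen--Sibony. Terzi and Yazici \cite{TY26} recently used the same scheme to get a criterion involving the higher Lelong numbers of $\varphi$, which we do not consider here. For related estimates near analytic sets see \cite[\S3]{DDK24}.

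We keep from \cite{DNS10} the idea of approximating $u$ at a scale depending on $t$, but we approximate it by an envelope whose Monge--Amp\`ere measure \emph{vanishes} on the sublevel set. The submean inequality shows that this envelope is close to $u$, and the comparison principle then treats all $n$ factors at once. Neither of the two earlier integrability theorems is needed; in fact the argument reproves Skoda's (Remark \ref{rmk:skoda}). The tools are classical. Envelopes and balayage are used as in Bedford--Taylor \cite{BT82}, with a constraint imposed almost everywhere as in \cite[\S2.2]{GLZ19}, and the way we apply the comparison principle is familiar from Ko\l odziej's work \cite{Kol98}.

The second theorem of \cite{AK14} is unrelated to the first. It concerns \emph{separately subharmonic} functions, those which are subharmonic (or identically $-\infty$) in each complex variable when the others are frozen. We write $|A|$ for the Lebesgue measure of $A$.

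\begin{theorem}[{\cite[Theorem 1.2]{AK14}}]\label{thm:lip}
Given a domain $\Omega\subset\C^n$ and non-empty open sets $\omega,\omega'\Subset\Omega$, there is a constant $C$ with the following property. For every separately subharmonic $F<0$ on $\Omega$ and every $k>0$, the function $F$ is finite and $k$-Lipschitz on some compact set $L\subset\omega$ satisfying
$$|\omega\setminus L|\leq Ck^{-2}|F(\xi)|^2\qquad\text{for all }\xi\in\omega'.$$
\end{theorem}

In \cite{AK14} the Bojarski--Haj\l asz inequality is applied on coordinate lines, and the resulting sets are assembled by density and gluing arguments. In Section \ref{sec:lip} we use the lines only to estimate $\nabla F$, and we apply that inequality once, in $\C^n$. Nothing then has to be assembled.

\section{Preliminary material}

We denote by $B(x,r)$ the open ball of center $x$ and radius $r$, and put $B_r=B(0,r)$. The mean value of a function $f$ over $B(x,r)$ is written $f_r(x)$.

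\subsection{P.s.h.\ functions and Monge--Amp\`ere measures}

The proof of Theorem \ref{thm:int} relies on the following textbook facts.

\begin{enumerate}
\item[(P1)] \emph{Mean values} (\cite[\S4.1]{Hor94}, \cite[Ch.~III]{Dem}). If $\varphi\not\equiv-\infty$ is p.s.h.\ on a domain, then $\varphi_r(x)$ is continuous in $x$ and convex in $\log r$. As $r\to0$, it decreases to $\varphi(x)$ and its slope with respect to $\log r$ tends to $\nu(\varphi;x)$.

\item[(P2)] \emph{Choquet's lemma} (\cite[Ch.~I, \S\S4--5]{Dem}). If a non-empty family $\mathcal F$ of p.s.h.\ functions is uniformly bounded, then the upper semicontinuous regularization $(\sup\mathcal F)^*$ is p.s.h.\ and agrees almost everywhere with the supremum of a countable subfamily.

\item[(P3)] \emph{Balayage} (\cite[Proposition 9.1]{BT82}). If $v$ is bounded and p.s.h.\ on $B_2$ and $D\Subset B_2$ is a ball, there is a bounded p.s.h.\ function $\hat v\geq v$ on $B_2$ with $\hat v=v$ outside $D$ and $(\ddc\hat v)^n=0$ in $D$.

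\item[(P4)] \emph{Comparison principle} (\cite[Theorem 4.1]{BT82}). If $f,g$ are bounded and p.s.h.\ on $B_2$ and $f\geq g$ outside a compact subset, then
$$\int_{\{f<g\}}(\ddc g)^n\leq\int_{\{f<g\}}(\ddc f)^n.$$

\item[(P5)] \emph{Chern--Levine--Nirenberg inequality} (\cite[Ch.~III, \S3]{Dem}). If $f_1,\dots,f_n$ are bounded and p.s.h.\ on $B_2$, then
$$\int_{B_1}\ddc f_1\wedge\dots\wedge\ddc f_n\leq C_n\prod_{j=1}^n\sup_{B_2}|f_j|.$$
\end{enumerate}

\subsection{Subharmonic functions and maximal functions}

The next three facts, all of which also appear in \cite{AK14}, are needed only for Theorem \ref{thm:lip}.

\begin{enumerate}
\item[(S1)] (Avanissian \cite{Ava61}) A negative separately subharmonic function $F\not\equiv-\infty$ on a domain is subharmonic. In particular it is upper semicontinuous and belongs to $W^{1,1}_{\rm loc}$.

\item[(S2)] (\cite[Theorem 3.2.12]{Hor94}) If $\Omega$ is a domain and $\omega'\Subset\Omega$, the negative subharmonic functions on $\Omega$ with $\sup_{\omega'}F=-1$ form a bounded subset of $L^1_{\rm loc}(\Omega)$.

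\item[(S3)] (Bojarski--Haj\l asz \cite{BH93}) Let $f\in W^{1,1}(\C^n)$, let $g=|\nabla f|$, and let $\mathcal Mg=\sup_{r>0}g_r$ be its maximal function. For all $x,y$ outside a null set,
$$|f(x)-f(y)|\leq c_n|x-y|\,\big(\mathcal Mg(x)+\mathcal Mg(y)\big).$$
\end{enumerate}

\section{Integrability of p.s.h.\ functions}

In this section we prove Theorem \ref{thm:int}. We first observe that if an open set leaves free a fixed proportion of every ball of radius $\delta$, then a small change of $u$ removes all the Monge--Amp\`ere mass from it.

\begin{lemma}\label{lem:env}
Let $u$ be a bounded p.s.h.\ function on $B_2$, let $E\subset B_1$ be open, and let $\delta,\theta\in(0,1)$ and $\eta>0$. Assume that for every $x\in E$
$$u_\delta(x)\leq u(x)+\eta\qquad\text{and}\qquad|E\cap B(x,\delta)|\leq\theta\,|B(x,\delta)|.$$
Put $\varepsilon=\eta/(1-\theta)$. Then there is a p.s.h.\ function $v$ on $B_2$ such that $u\leq v\leq u+\varepsilon$ on $B_2$ and $(\ddc v)^n=0$ on $E$.
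\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. Let $\mathcal F$ be the family of p.s.h.\ functions $w\geq u$ on $B_2$ that equal $u$ almost everywhere on $B_2\setminus E$. It contains $u$. For $w\in\mathcal F$ the number $m=\sup_E(w-u)$ is finite, since $E\Subset B_2$. The submean inequality gives, for $x\in E$,
$$w(x)-u(x)\leq(w-u)_\delta(x)+\eta\leq\theta m+\eta.$$
Hence $m\leq\theta m+\eta$, that is, $m\leq\varepsilon$. So $w\leq u+\varepsilon$ almost everywhere on $B_2$, and therefore everywhere, both sides being p.s.h.

Let $v=(\sup\mathcal F)^*$. Then $u\leq v\leq u+\varepsilon$, and $v\in\mathcal F$ by (P2). Thus $v$ is the largest element of $\mathcal F$. If $D\Subset E$ is a ball, the function $\hat v\geq v$ of (P3) also lies in $\mathcal F$. It follows that $\hat v=v$, so $(\ddc v)^n=0$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take the given point as the origin and fix numbers $a,b,\theta$ with
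$$\nu(\varphi;0)<a<b<\alpha,\qquad a/b<\theta<1.$$

{\bf A. Normalization.} By (P1) there is a small $r>0$ such that $\varphi_{2r}(x)-\varphi_r(x)<a\log2$ for $x=0$, and hence for all $x$ near $0$. For these $x$ and for $0<\delta\leq r$, convexity gives $\varphi_\delta(x)\geq\varphi_r(x)+a\log(\delta/r)$. After dilating the coordinates and subtracting a constant from $\varphi$, we may therefore assume that $\overline{B_2}\subset\Omega$, that $\varphi\leq0$ on $B_2$, and that for some $C_0>0$
\begin{equation}\label{eq:means}
\varphi_\delta(x)\geq a\log\delta-C_0,\qquad u_\delta(x)\leq u(x)+C_0\delta^\alpha\qquad(x\in B_1,\ 0<\delta<1).
\end{equation}
The second inequality comes from the H\"older continuity of $u$. Write $\mu=(\ddc u)^n$.

{\bf B. The envelope.} Let $t$ be large. Put $E=B_1\cap\{\varphi<-t\}$, which is open, and $\delta=e^{-t/b}$. By Markov's inequality and \eqref{eq:means}, for $x\in B_1$,
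$$\frac{|E\cap B(x,\delta)|}{|B(x,\delta)|}\leq\frac{-\varphi_\delta(x)}{t}\leq\frac ab+\frac{C_0}{t}\leq\theta.$$
Lemma \ref{lem:env} provides a p.s.h.\ function $v$ on $B_2$ with
$$u\leq v\leq u+\varepsilon,\qquad(\ddc v)^n=0\ \text{ on }E,\qquad\text{where }\ \varepsilon=\frac{C_0}{1-\theta}\,e^{-\alpha t/b}.$$

{\bf C. Comparison.} Consider on $B_2$ the p.s.h.\ function
$$\psi(z)=\max(\varphi(z)+t,-1)+|z|^2.$$
It satisfies $|\psi|\leq t+4$. Moreover $\psi\geq0$ outside $E$, and $\psi<-1/2$ on $B_{1/2}\cap\{\varphi<-t-1\}$. Since $u\leq v\leq u+\varepsilon$, we get
$$B_{1/2}\cap\{\varphi<-t-1\}\ \subset\ \{v+2\varepsilon\psi<u\}\ \subset\ E\ \subset\ B_1.$$
Apply (P4) with $f=v+2\varepsilon\psi$ and $g=u$, expand, and use (P5):
\begin{align*}
\mu\big(B_{1/2}\cap\{\varphi<-t-1\}\big)&\leq\int_E\big(\ddc(v+2\varepsilon\psi)\big)^n\\
&=\sum_{j=1}^n\binom nj(2\varepsilon)^j\int_E(\ddc\psi)^j\wedge(\ddc v)^{n-j}\\
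&\leq C_1\sum_{j=1}^n(\varepsilon t)^j\ \leq\ C_2\,t\,e^{-\alpha t/b}.
\end{align*}
The term $j=0$ is absent because $(\ddc v)^n=0$ on $E$. The constants $C_1,C_2$ do not depend on $t$, because $|v|\leq\sup_{B_2}|u|+\varepsilon$ and $\varepsilon t\leq1$ for large $t$. As $\alpha/b>1$, we conclude that
\[\int_{B_{1/2}}e^{-\varphi}\,d\mu=\mu(B_{1/2})+\int_0^\infty e^s\,\mu\big(B_{1/2}\cap\{\varphi<-s\}\big)\,ds<\infty.\qedhere\]
\end{proof}

\begin{remark}\label{rmk:sharp}
The theorem fails for $\nu(\varphi;x)=\alpha$ in every dimension. Following \cite[\S3]{AK14}, take $u=\sum_j|z_j|^\alpha$ and $\varphi=\alpha\log|z_1|$. The density of $e^{-\varphi}(\ddc u)^n$ is a positive multiple of $|z_1|^{-2}\prod_{j\geq2}|z_j|^{\alpha-2}$, which is not integrable near $0$.
\end{remark}

\begin{remark}\label{rmk:skoda}
Apart from boundedness, the regularity of $u$ was used only through \eqref{eq:means}. For $u=|z|^2$ that estimate holds with $\alpha=2$, and the same proof gives Skoda's theorem.
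\end{remark}

\begin{remark}
Step C also explains the constant in \eqref{eq:old}. If $v$ is taken to be a mollification of $u$ at some scale $\delta$, the term $j=0$ survives and is $O(\delta^{n(\alpha-2)}|E|)$. Skoda's theorem gives $|E|=O(e^{-2t/b})$, and balancing this term against $\delta^\alpha$ leads exactly to \eqref{eq:old}.
\end{remark}

\section{Regularity of separately subharmonic functions}\label{sec:lip}

We turn to Theorem \ref{thm:lip}. Let $D_r\subset\C$ be the disc of center $0$ and radius $r$, and put $P(x,r)=x+D_r^n$. The proof rests on a weak $L^2$ bound for the gradient, which we state in a form suited to Fubini's theorem.

\begin{lemma}\label{lem:grad}
Let $F<0$ be separately subharmonic on $D_3^n$, with $F(0)>-\infty$. Then, with $C$ depending only on $n$,
$$\int_A\big(|F|+|\nabla F|\big)\leq C\,|F(0)|\,|A|^{1/2}\qquad\text{for every Borel set }A\subset D_1^n.$$
\end{lemma}

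\begin{proof}
{\bf A. One variable.} Let $f<0$ be subharmonic on $D_3$, with $m=|f(0)|<\infty$. The submean inequality gives $\int_{D_3}|f|\leq9\pi m$. Testing $\Delta f$ against a fixed cut-off function, we see that the restriction $\sigma$ of $\frac1{2\pi}\Delta f$ to $D_2$ has mass at most $Cm$. On $D_2$ write $f=p+h$, where $p=\log|\cdot|*\sigma$ and $h$ is harmonic. Minkowski's inequality gives $\|p\|_{L^2(D_2)}\leq Cm$. Hence $\|h\|_{L^1(D_2)}\leq Cm$, and so $|h|+|\nabla h|\leq Cm$ on $D_1$.

Next, $|\nabla p|\leq|\cdot|^{-1}*\sigma$. The integral of $z\mapsto|z-\zeta|^{-1}$ over a set $A$ is at most $2\sqrt{\pi|A|}$, its value on the disc of the same area centered at $\zeta$. Altogether,
\begin{equation}\label{eq:one}
\int_{D_1}f^2\leq Cf(0)^2,\qquad\int_A|\nabla f|\leq C\,|f(0)|\,|A|^{1/2}\quad(A\subset D_1).
\end{equation}
The first inequality is trivially true when $f(0)=-\infty$.

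{\bf B. Several variables.} By (S1), $F$ is a Borel function in $W^{1,1}_{\rm loc}$. Write $z=(z_1,z')$. Applying the first inequality of \eqref{eq:one} to each variable in turn, we obtain
\begin{equation}\label{eq:L2}
\int_{D_1^n}F^2\leq C\int_{D_1^{n-1}}F(0,z')^2\,dz'\leq\dots\leq C^nF(0)^2.
\end{equation}
The bound for $\int_A|F|$ follows by the Cauchy--Schwarz inequality. For almost every $z'$, the value $F(0,z')$ is finite and the partial gradient $\nabla_1F(\cdot,z')$ is the gradient of $F(\cdot,z')$. Let $A_{z'}\subset D_1$ be the corresponding slice of $A$. By \eqref{eq:one}, the Cauchy--Schwarz inequality and \eqref{eq:L2},
$$\int_A|\nabla_1F|\leq C\int_{D_1^{n-1}}|F(0,z')|\,|A_{z'}|^{1/2}\,dz'\leq C'\,|F(0)|\,|A|^{1/2}.$$
The other variables are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
If $F\equiv-\infty$, take $L=\emptyset$. Otherwise $\sup_{\omega'}F\in(-\infty,0)$ by (S1). Dividing $F$ and $k$ by the same number, we may assume that this supremum is $-1$. It is then enough to obtain $|\omega\setminus L|\leq C/k^2$. All constants below depend only on $\Omega,\omega,\omega'$.

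{\bf A.} Fix $\chi\in\mathcal C_c^\infty(\Omega)$ equal to $1$ on $\omega$, and put $f=\chi F\in W^{1,1}(\C^n)$ and $g=|\nabla f|$. Cover the support of $\chi$ by finitely many polydiscs $P(x_i,r)$ with $P(x_i,7r)\subset\Omega$. By (S2), each $P(x_i,r)$ contains a point $y_i$ with $|F(y_i)|\leq C$. We have $P(x_i,r)\subset P(y_i,2r)$ and $P(y_i,6r)\subset\Omega$. Applying Lemma \ref{lem:grad} to the functions $F(y_i+2rz)$ and summing over $i$, we get
\begin{equation}\label{eq:weak}
\int_Ag\leq C|A|^{1/2}\qquad\text{for every Borel set }A\subset\C^n.
\end{equation}

{\bf B.} Let $s>0$ and let $K$ be a compact subset of the open set $\{\mathcal Mg>s\}$. By Vitali's covering lemma there are finitely many disjoint balls, on each of which the mean of $g$ exceeds $s$, whose triples cover $K$. By \eqref{eq:weak}, the union $A$ of these disjoint balls satisfies $s|A|\leq C|A|^{1/2}$. Thus $|K|\leq9^n|A|\leq9^nC^2/s^2$, and therefore
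$$|\{\mathcal Mg>s\}|\leq9^nC^2/s^2.$$

Take $s=k/(2c_n)$. By (S3), the function $F$, which equals $f$ on $\omega$, is finite and $k$-Lipschitz on a subset $S$ of full measure in $\omega\cap\{\mathcal Mg\leq s\}$. Any compact set $L\subset S$ with $|S\setminus L|\leq1/k^2$ has the required properties.
\end{proof}

\end{document}
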